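\documentclass[10pt,a4paper,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand\labelenumi{\theenumi)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HE}{\mathbb{H}}
\newcommand{\I}{\mathbf{I}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}
\numberwithin{equation}{section}

\begin{document}

\title[A short comparison of homologies]{A short comparison of singular (Lipschitz) homology with the homology of integral currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

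\keywords{Singular Lipschitz homology, integral currents, mapping cone, Hawaiian Earring}

\begin{abstract}
We give a short proof of the theorem of Riedweg and Sch\"appi that singular homology, singular Lipschitz homology and the homology of compactly supported integral currents agree on metric spaces with local cone inequalities. The proof includes the decomposition into small pieces, and it covers Mitsuishi's extension to locally Lipschitz contractible spaces. It rests on one Mayer--Vietoris step in the mapping cone of the comparison map. We also shorten the proof that the homology of currents differs from the other two on the Hawaiian Earring.
\end{abstract}

\maketitle

\section{Introduction and results}\label{intro}

The compactly supported integral currents of Ambrosio and Kirchheim \cite{AK} form a chain complex, whose homology was studied by Wenger \cite{W}. Riedweg and Sch\"appi \cite{RS} showed that it agrees with singular homology and with singular Lipschitz homology if small cycles have small fillings. Mitsuishi \cite{Mi} used cosheaves to obtain these isomorphisms for all locally Lipschitz contractible spaces. Here we derive both results from one elementary argument.

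\begin{de}
Let $X$ be a metric space. A \emph{Lipschitz contraction} of $S\subset X$ in $U\subset X$ is a Lipschitz map $\phi:[0,1]\times S\to U$ such that $\phi(0,\cdot)$ is constant and $\phi(1,\cdot)=\id_S$. We call $X$ \emph{locally Lipschitz contractible} if every open neighbourhood $U$ of a point contains an open neighbourhood of that point with a Lipschitz contraction in $U$.
\end{de}

\begin{rem}\label{strong}
The hypothesis in \cite{RS} is that $X$ admits \emph{locally strong Lipschitz contractions}. This means that for each $x$ there is $\gamma>0$ such that every subset $S$ of some ball around $x$ has a contraction in $X$ with
\[
d(\phi(t,y),\phi(t',y'))\le\gamma\diam(S)|t-t'|+\gamma d(y,y').
\]
For $S=B_r(x)$ such a contraction stays in $B_{(2\gamma+1)r}(x)$. So these spaces are locally Lipschitz contractible.
\end{rem}

The complexes of singular chains, singular Lipschitz chains and compactly supported integral currents are written $C_*$, $C_*^L$ and $\I^c_*$, and their homologies $H_*$, $H^L_*$ and $H^{IC}_*$. Coefficients are in $\Z$. As in \cite{RS}, $b$ is the boundary of chains, $\partial$ that of currents, $[c]$ is the current of a Lipschitz chain $c$, and $sd$ is barycentric subdivision. The open $\epsilon$-neighbourhood of a set $A$ is $B_\epsilon(A)$.

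\begin{thm}\label{T1}
In any metric space $X$, each element of $\I^c_0(X)$ is the current of a $0$-chain.

Let $X$ be locally Lipschitz contractible, $n\ge1$ and $\epsilon>0$. Let $T\in\I^c_n(X)$ and $c\in C^L_{n-1}(X)$ satisfy $\partial T=[c]$ and $bc=0$. Then there are $m\ge0$ and finitely many $T_i\in\I_n^c(X)$, $c_i\in C_n^L(X)$, $V_i\in\I^c_{n+1}(X)$ such that
\begin{enumerate}
\item $\sum T_i=T$ and $\partial V_i=T_i-[c_i]$;
\item $b(\sum c_i)=sd^m(c)$;
\item each set $\spt(V_i)\cup\im(c_i)$ lies in $B_\epsilon(\spt(T)\cup\im(c))$ and has diameter less than $\epsilon$.
\end{enumerate}
\end{thm}

\begin{cor}\label{C1}
If $X$ and $A\subset X$ are locally Lipschitz contractible, then $c\mapsto[c]$ induces isomorphisms $H_k^L(X,A)\cong H_k^{IC}(X,A)$ for all $k$.
\end{cor}

\begin{thm}\label{T2}
In any metric space $X$, every singular $0$-chain is Lipschitz.

Let $X$ be locally Lipschitz contractible, $n\ge1$ and $\epsilon>0$. Let $c\in C_n(X)$ have Lipschitz boundary. Then there are $m\ge0$ and finitely many $c_i\in C_n(X)$, $c_i^L\in C_n^L(X)$, $\bar c_i\in C_{n+1}(X)$ such that
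\begin{enumerate}
\item $\sum c_i=sd^m(c)$ and $b\bar c_i=c_i-c_i^L$;
\item each set $\im(\bar c_i)$ lies in $B_\epsilon(\im(c))$ and has diameter less than $\epsilon$.
\end{enumerate}
\end{thm}

\begin{cor}\label{C2}
If $X$ and $A\subset X$ are locally Lipschitz contractible, then the inclusion of complexes induces isomorphisms $H_k^L(X,A)\cong H_k(X,A)$ for all $k$.
\end{cor}

Both theorems are cases of Theorem~\ref{general}, which asks only for local fillings of cycles in finitely many degrees. It also contains the versions under cone inequalities, \cite[Theorems 3.2 and 3.4]{RS}.

The \emph{Hawaiian Earring} is $\HE=\bigcup_{n\ge1}L_n$, where $L_n\subset\R^2$ is the circle with centre $(1/n,0)$ through the origin. We put $d(x,y)=\|x-y\|$ for points on a common circle and $d(x,y)=\|x\|+\|y\|$ for all other pairs. This compact space shows that some local hypothesis is needed.

\begin{thm}\label{T3}
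The groups $H_1^L(\HE)$ and $H_1(\HE)$ have non-trivial divisible subgroups, and $H_1^{IC}(\HE)$ has none. Hence $H_1^{IC}(\HE)$ is not isomorphic to either of them.
\end{thm}

These results are due to \cite{RS} and, for locally Lipschitz contractible spaces, to \cite{Mi} and Yamaguchi \cite{Y}, who compared $H^L_*$ with $H_*$. Our contribution is the proof. In \cite{RS} each of the two theorems has its own induction on the degree and on the number of balls in a cover, which keeps track of radii, slices and subdivided boundaries. In \cite{Mi} the isomorphisms come from a general comparison theorem for cosheaves, related to work of Bredon \cite{B} and De Pauw \cite{DP}. Mongodi \cite{Mo} gives a simple proof from the Eilenberg--Steenrod axioms, but only for CW-complexes.

We keep the induction on the degree from \cite{RS} and the use of all open subsets from \cite{B,Mi}, and apply them to the mapping cone of the comparison map. The claim is then that certain cycles bound. This property passes from two open sets to their union, because the obstruction is a cycle of lower degree in the intersection. The step itself is the classical Mayer--Vietoris argument, familiar from the proof of Poincar\'e duality \cite[Section 3.3]{H}. The induction needs no estimates and no cosheaf theory, and the small pieces are obtained by cutting up one filling at the end.

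Section~\ref{defs} collects the standard facts that we use. The two comparison theorems and their corollaries are proved in Section~\ref{proofs}, and Theorem~\ref{T3} in Section~\ref{earring}.

\section{Definitions}\label{defs}

\subsection{Currents}\label{currents}
We use the currents of \cite{AK}, with the convention made there that mass measures are concentrated on their supports. For a metric space $X$, let $\I_k^c(X)$ consist of the integral $k$-currents in the completion of $X$ whose support is a compact subset of $X$. For complete $X$ this is the usual group. A current can be regarded as a current on its support, so for $A\subset X$ we identify $\I^c_k(A)$ with the subgroup of currents supported in $A$.

These groups form a chain complex \cite[Theorem 8.6]{AK}, with $\spt(\partial T)\subset\spt(T)$, on which Lipschitz maps act by push-forward. We need the following facts.
\begin{itemize}
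\item[(I1)] An integral $0$-current is a finite sum of point masses with integer weights. If $T$ is a $1$-current, then $\partial T(1)=T(1,1)=0$ by locality.
\item[(I2)] If $T\in\I^c_k(X)$ and $\rho:X\to\R$ is Lipschitz, then $T\lfloor\{\rho\le r\}\in\I^c_k(X)$ for almost every $r$ \cite[Theorems 5.6 and 5.7]{AK}.
\item[(I3)] If $K$ is compact, $k\ge1$ and $T\in\I_k(K)$ is a cycle, then there is a current $[0,1]\times T\in\I_{k+1}([0,1]\times K)$ with boundary $[1]\times T-[0]\times T$ \cite[Theorem 3.2]{W}.
\item[(I4)] Let $T\in\I^c_k(X)$, $k\ge1$. By the definition of integer rectifiability, $\|T\|$ vanishes on $\mathcal H^k$-null sets, and for $U$ open and $\pi:X\to\R^k$ Lipschitz the current $\pi_\#(T\lfloor U)$ is integration against a density in $L^1(\R^k,\Z)$.
\end{itemize}

\subsection{Singular (Lipschitz) chains}\label{chains}
The complex $C^L_*(X)\subset C_*(X)$ is generated by the Lipschitz maps $\sigma:\Delta^k\to X$. The set $\im(c)$ is the union of the images of the simplices that occur in $c$ with non-zero coefficient. Pushing forward the integration current of $\Delta^k$ defines the chain map $[\,]:C^L_*(X)\to\I^c_*(X)$, and $\spt([c])\subset\im(c)$. Relative homology is, in all three theories, the homology of the quotient complex.

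Barycentric subdivision is a chain map and comes with a homotopy $D$ such that
\begin{equation}\label{sd}
bD+Db=sd-\id;
\end{equation}
see \cite[proof of Proposition 2.21]{H}. Both $sd(\sigma)$ and $D\sigma$ are push-forwards under $\sigma$ of affine chains in $\Delta^k$. So $sd$ and $D$ preserve Lipschitz chains and do not enlarge images. If open sets cover $\im(c)$, then for all large $m$ each simplex of $sd^m(c)$ lies in one of them.

For Lipschitz $\sigma$, the $(k+1)$-simplices of $D\sigma$ factor through affine maps $\Delta^{k+1}\to\Delta^k$, so the Jacobians defining their currents vanish. With \eqref{sd} this gives
\begin{equation}\label{sdcurrent}
[Dc]=0\quad\text{and}\quad[sd(c)]=[c]\qquad\text{for } c\in C^L_*(X).
\end{equation}

\subsection{Cone inequalities}
We write $|z|$ for the support of a current or the image of a chain. This set is compact. Let $G_*$ be one of the three complexes, and let $k\ge1$ in the case of currents. In the next definition a $0$-chain counts as a cycle only if its coefficients add up to zero.

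\begin{de}\label{fill}
The space $X$ has \emph{local fillings for $G_k$} if every open neighbourhood $U$ of a point contains an open neighbourhood $V$ of that point such that all cycles in $G_k(V)$ bound in $G_*(U)$.

It satisfies a \emph{local cone inequality for $G_k$} \cite{RS} if for each $x$ there are $r_x>0$ and a continuous non-decreasing function $F_x$ with $F_x(0)=0$ such that every cycle $z\in G_k(B_{r_x}(x))$ bounds some $\bar z\in G_{k+1}(X)$ with $\diam|\bar z|\le F_x(\diam|z|)$.
\end{de}

\section{Proof of Theorems \ref{T1} and \ref{T2} and of their corollaries}\label{proofs}

\subsection{Contractions, cone inequalities and local fillings}

\begin{prop}\label{local}
A local cone inequality for $G_k$ implies local fillings for $G_k$. A locally Lipschitz contractible space has local fillings for $C_k$ and $C_k^L$, $k\ge0$, and for $\I_k^c$, $k\ge1$.
\end{prop}

\begin{proof}
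Let $r\le r_x$ and let $z\ne0$ be a cycle in $B_r(x)$. The filling $\bar z$ from the cone inequality has $|z|\subset|\bar z|$, so it lies in $B_{r+F_x(2r)}(x)$. For small $r$ this ball is contained in any given neighbourhood of $x$.

Now let $\phi$ be a Lipschitz contraction of $V$ in $U$. The prism operator \cite[proof of Theorem 2.10]{H} preserves Lipschitz chains. It makes every (Lipschitz) cycle in $V$ homologous in $U$ to a cycle in a single point, and a point has trivial reduced homology. A cycle $T\in\I^c_k(V)$, $k\ge1$, bounds $\phi_\#([0,1]\times T)\in\I^c_{k+1}(U)$ by (I3), since a constant map pushes $T$ to zero.
\end{proof}

\subsection{The mapping cone}
We treat both theorems at once. Let $\iota:C^L_*\to E_*$ be either the map $[\,]:C^L_*\to\I^c_*$ or the inclusion $C^L_*\to C_*$, and write $\partial$ for the boundary in $E_*$. For open $U\subset X$ the mapping cone of $\iota$ is the complex
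\[
Q_k(U)=E_k(U)\oplus C^L_{k-1}(U),\qquad \delta(T,c)=(\partial T-\iota c,\,-bc),
\]
where $C^L_{-1}=0$. Its cycles are the pairs with $\partial T=\iota c$ and $bc=0$, which is the hypothesis of Theorem~\ref{T1}. Put $|(T,c)|=|T|\cup|c|$. An element $z\in Q_k(X)$ lies in $Q_k(U)$ exactly when $|z|\subset U$. Hence
\begin{equation}\label{cap}
Q_k(U)\cap Q_k(U')=Q_k(U\cap U').
\end{equation}
On currents we set $sd=\id$ and $D=0$. Then \eqref{sd} holds in $E_*$, and $\iota$ commutes with $sd$ and $D$ by \eqref{sdcurrent}. So $s(T,c)=(sd(T),sd(c))$ is a chain map of $Q_*(U)$.

\begin{lem}\label{split}
Let $U=U_1\cup\dots\cup U_N$ with all $U_i$ open, and let $z\in Q_k(U)$.
\begin{enumerate}
\item For some $m\ge0$ we have $s^mz=z_1+\dots+z_N$ with $z_i\in Q_k(U_i)$.
\item If $z$ is a cycle, then $s^mz$ is homologous to $z$ in $Q_*(U)$ for every $m$.
\end{enumerate}
\end{lem}

\begin{proof}
1) A chain splits in this way after sufficiently many subdivisions. A current $T$ splits by induction on $N$, as follows. The set $K=\spt(T)\setminus(U_2\cup\dots\cup U_N)$ is a compact subset of $U_1$. If it is empty, put $T_1=0$. Otherwise let $\rho=d(K,\cdot)$, and use (I2) to choose $r>0$ such that $\{\rho\le r\}\subset U_1$ and $T_1=T\lfloor\{\rho\le r\}$ is integral. In both cases $T_1$ is supported in $U_1$ and $T-T_1$ in $U_2\cup\dots\cup U_N$.

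2) The map $h(T,c)=(DT,-Dc)$ satisfies $\delta h+h\delta=s-\id$ on $Q_*(U)$.
\end{proof}

The next proposition is the core of the proof.

\begin{prop}\label{key}
Let $X$ have local fillings for $E_k$ and $C^L_{k-1}$ for $1\le k\le n$. Then $H_k(Q_*(U))=0$ for $0\le k\le n$ and every open $U\subset X$.
\end{prop}

\begin{proof}
We use induction on $k$, for all open sets simultaneously. Every element of $E_0(U)$ has the form $\iota c$ with $c\in C_0^L(U)$, by (I1) in the case of currents, and $(\iota c,0)=\delta(0,-c)$. This settles $k=0$.

Let $1\le k\le n$ and fix $U$. Call an open set $V\subset U$ \emph{good} if every cycle in $Q_k(V)$ bounds in $Q_*(U)$.

\emph{Each $x\in U$ has a good neighbourhood.} Choose open sets $x\in V\subset V'\subset U$ such that the cycles of $E_k(V')$ bound in $U$, and the cycles of $C^L_{k-1}(V)$ bound in $V'$, in the sense of Definition~\ref{fill}. Let $(T,c)\in Q_k(V)$ be a cycle. Then $bc=0$, and if $k=1$ the coefficients of $c$ add up to zero because $\iota c=\partial T$. So $c=bc'$ with $c'\in C^L_k(V')$. Now $T-\iota c'$ is a cycle in $E_k(V')$, so it equals $\partial S$ with $S\in E_{k+1}(U)$. Thus $(T,c)=\delta(S,-c')$.

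\emph{The union of two good sets $V,V'$ is good.} By Lemma~\ref{split}, every cycle in $Q_k(V\cup V')$ is homologous to a cycle $z+z'$ with $z\in Q_k(V)$ and $z'\in Q_k(V')$. By \eqref{cap}, $\delta z=-\delta z'$ is a cycle in $Q_{k-1}(V\cap V')$. The induction hypothesis gives $w\in Q_k(V\cap V')$ with $\delta w=\delta z$. Then
\[
z+z'=(z-w)+(z'+w)
\]
is the sum of a cycle in $V$ and a cycle in $V'$, and both bound in $U$.

For any cycle $z\in Q_k(U)$, the compact set $|z|$ is covered by finitely many good sets. Their union is good, so $z$ bounds.
\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}
The assertions in degree zero are (I1) and the fact that a map defined on a point is Lipschitz. For the rest we prove a more general statement.

\begin{thm}\label{general}
Let $n\ge1$, and let $X$ have local fillings for $E_k$ and $C^L_{k-1}$ for $1\le k\le n$. Let $\epsilon>0$, and let $T\in E_n(X)$ and $c\in C^L_{n-1}(X)$ satisfy $\partial T=\iota c$ and $bc=0$. Then there are $m\ge0$ and finitely many $V_i\in E_{n+1}(X)$, $c_i\in C_n^L(X)$ such that, with $T_i=\partial V_i+\iota c_i$,
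\[
\sum T_i=sd^m(T),\qquad b\Bigl(\sum c_i\Bigr)=sd^m(c),
\]
and each set $|V_i|\cup|c_i|$ lies in $B_\epsilon(|T|\cup|c|)$ and has diameter less than $\epsilon$.
\end{thm}

\begin{proof}
Let $U=B_\epsilon(|T|\cup|c|)$. By Proposition~\ref{key}, $(T,c)=\delta w$ with $w\in Q_{n+1}(U)$. Cover $|w|$ by finitely many open sets $U_i\subset U$ of diameter less than $\epsilon$. By Lemma~\ref{split} we can write $s^mw=\sum(V_i,-c_i)$ with $(V_i,-c_i)\in Q_{n+1}(U_i)$. Applying $\delta$ gives $(sd^m(T),sd^m(c))=\sum(T_i,bc_i)$.
\end{proof}

By Proposition~\ref{local}, the hypothesis holds if $X$ is locally Lipschitz contractible, and also if $X$ satisfies local cone inequalities in the stated degrees. For $E_*=\I^c_*$ we have $sd^m(T)=T$, and the conclusion is that of Theorem~\ref{T1}. For $E_*=C_*$, the pair $(c,bc)$ gives the conclusion of Theorem~\ref{T2}. \qed

\subsection{Proof of Corollaries \ref{C1} and \ref{C2}}
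The mapping cone has the long exact sequence
\[
H_{k+1}(Q_*(X))\longrightarrow H^L_k(X)\xrightarrow{\ \iota_*\ }H_k(E_*(X))\longrightarrow H_k(Q_*(X)).
\]
Its outer terms vanish by Propositions~\ref{local} and~\ref{key}, so $\iota_*$ is an isomorphism for $X$. The same holds for the metric space $A$. The five lemma, applied to the exact sequences of the pair, gives the result for $(X,A)$. \qed

\section{Proof of Theorem \ref{T3}}\label{earring}

\subsection{Currents on the Hawaiian Earring}
Since $\mathcal H^2(\HE)=0$, (I4) gives $\I^c_2(\HE)=0$. So $H_1^{IC}(\HE)$ is a subgroup of $\I^c_1(\HE)$, and the following proposition shows that it has no non-trivial divisible subgroup.

\begin{prop}
If $T\in\I^c_1(X)$ is divisible in this group by every positive integer, then $T=0$.
\end{prop}

\begin{proof}
Let $U$ be open and $\pi:X\to\R$ Lipschitz. By (I4), the density of $\pi_\#(T\lfloor U)$ is almost everywhere divisible by every positive integer, so it is zero. Evaluating at $(1,\id)$ gives $T(\chi_U,\pi)=0$. A bounded Lipschitz function $f$ is a uniform limit of linear combinations of the functions $\chi_{\{f>t\}}$. As $T$ has finite mass, $T(f,\pi)=0$.
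\end{proof}

\subsection{A divisible subgroup of \texorpdfstring{$H_1^L(\HE)$}{Lipschitz homology}}
We use the recursion \eqref{rec} below, which \cite{RS} adapt from Eda \cite{E}. We solve it by a contraction argument instead of an explicit parametrization. To detect the resulting class we use a counting function of Brooks \cite{Br} in place of Culler's theorem on commutator length.

The dilation $S_m(x)=x/m$, for a positive integer $m$, maps $L_n$ onto $L_{mn}$ and divides distances in $\HE$ by $m$. Let $\gamma:[0,1]\to\HE$ be the commutator of the constant speed loops around $L_1$ and $L_2$. Let $\Lambda$ be the set of loops $[0,1]\to\HE$ based at the origin with Lipschitz constant at most $2\Lip(\gamma)$. It is complete and bounded in the uniform metric.

For $k\ge2$ and $\sigma\in\Lambda$, let $\Phi_k(\sigma)$ run through $\gamma$ on $[0,1/2]$ and then $k$ times through $S_{2k}\circ\sigma$, on intervals of length $1/(2k)$. Then $\Phi_k$ maps $\Lambda$ to itself and is $\frac14$-Lipschitz. So, with $o$ the constant loop, the limits
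\[
\sigma_k=\lim_{N\to\infty}\Phi_{k+1}\circ\dots\circ\Phi_N(o),\qquad k\ge1,
\]
exist in $\Lambda$ and satisfy $\sigma_{k-1}=\Phi_k(\sigma_k)$. Put $m_k=2^{k-1}k!$, $\gamma_k=S_{m_k}\circ\gamma$ and $\tau_k=S_{m_k}\circ\sigma_k$. Since $m_k=2k\,m_{k-1}$, we obtain the concatenation
\begin{equation}\label{rec}
\tau_{k-1}=\gamma_{k-1}\cdot(\tau_k)^k,\qquad k\ge2.
\end{equation}

In $H_1^L$, concatenation of loops adds classes and reversal changes the sign, because the corresponding relations hold between affine chains in $[0,1]$. Thus each $\gamma_k$ has class zero, and by \eqref{rec} the class of $\tau_{k-1}$ is $k$ times that of $\tau_k$. The classes of the $\tau_k$ therefore generate a divisible subgroup of $H^L_1(\HE)$, and its image in $H_1(\HE)$ is divisible as well. The next proposition shows that both are non-trivial, which completes the proof of Theorem~\ref{T3}.

\begin{prop}
The class of $\tau_1$ in $H_1(\HE)$ is not zero.
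\end{prop}

\begin{proof}
Suppose it is zero. By the Hurewicz theorem, $\tau_1$ is then a product of some number $g$ of commutators in $\pi_1(\HE)$.

Let $p_k$ retract $\HE$ onto $L_{m_k}\cup L_{2m_k}$ by sending all other circles to the origin. The fundamental group of this figure eight is free on two generators $u,v$, and $\gamma_k$ represents $uvu^{-1}v^{-1}$. By \eqref{rec}, $\tau_1$ is a concatenation of $j!$ copies of $\gamma_j$ for each $j\le k$ and of copies of $\tau_{k+1}$. The loops $\gamma_j$ with $j<k$ lie in circles of index less than $m_k$, and $\tau_{k+1}$ lies in circles of index at least $m_{k+1}>2m_k$. So $p_k\circ\tau_1$ represents $w_k=(uvu^{-1}v^{-1})^{k!}$, and $w_k$ is a product of $g$ commutators for every $k$.

For a reduced word $w$, let $q(w)$ be the number of occurrences of $uv$ minus the number of occurrences of $v^{-1}u^{-1}$. Then $q(w^{-1})=-q(w)$, and $q$ is additive up to an error of at most $1$ on products without cancellation. Any two elements can be written as $xy$ and $y^{-1}z$ so that the products $xy$, $y^{-1}z$ and $xz$ involve no cancellation. Hence $|q(ww')-q(w)-q(w')|\le3$ for all $w,w'$. A product of $g$ commutators has $4g$ factors whose values under $q$ cancel in pairs, so $|q(w_k)|\le12g$. But $q(w_k)=k!$, a contradiction for large $k$.
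\end{proof}

\end{document}
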